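# Approaching the Rate-Distortion Function of a Markov Source Is Computationally Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a binary Markov source of finite order whose rate-distortion function under Hamming distortion is known exactly on an interval, and yet cannot be approached efficiently there. Assuming exponentially hard one-way permutations, every code that comes within $\epsilon$ of this part of the curve needs a circuit of size $2^{\epsilon^{-c}}$. This holds at every block length, even for codes designed for the source with unlimited preprocessing. Polynomial-time codes of length $n$ therefore have redundancy at least $1/\mathrm{polylog}\,n$, although redundancy $O(\log n/n)$ is achievable. Under a worst-case complexity assumption we likewise exclude polynomial-time algorithms with polynomially vanishing redundancy.

Both statements follow from an unconditional theorem: for every total NP search problem there is a single Markov source whose near-optimal codes solve instances of that problem of unbounded size.

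## I. Introduction

A lossy code for a stationary ergodic source $\mathbf X$ describes a block $X^n$ by a binary string, from which the decoder forms a reconstruction $\hat X^n$. Its rate $R$ and distortion $D$ are the expected description length and the expected distortion per symbol. For an additive distortion measure $d$, the least rate achievable at distortion $D$ is [2]

$$R(D,\mathbf X)=\lim_{n\to\infty}\ \min_{\mathrm E\,d(X^n,\hat X^n)\le nD}\ \frac1n I(X^n;\hat X^n).$$

Jalali and Weissman [1] start from a contrast. Practical universal algorithms reach the entropy rate, while nothing comparable is known for $R(D,\mathbf X)$. They propose a coder based on simulated annealing, prove its optimality in the limit of infinitely many iterations, and leave its convergence rate open.

The convergence rate is the heart of the matter, since exhaustive search over very short sub-blocks is already asymptotically optimal. What one wants is to come within $\epsilon$ of the limit at a cost polynomial in $1/\epsilon$. This is possible for lossless coding of any Markov source, and for lossy coding of fair coin flips. In this paper we show, under complexity assumptions, that it is impossible for lossy coding of Markov sources. Learning the source is not the obstacle, because the lower bound holds for one fixed and known binary source.

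The idea is as follows. A near-optimal code has to imitate an optimal test channel. We design a source whose optimal reconstructions must obey a nearest-neighbor rule and must be *white*, meaning that certain correlations vanish at all distances. Whiteness turns out to be able to force distant symbols to agree. This lets a one-dimensional sequence hold two-dimensional computation tableaux, and a self-simulating construction forces such tableaux at all scales. At accuracy $\epsilon$, the reconstruction must contain solved instances of a search problem of size $\epsilon^{-\Omega(1)}$, and those instances must be close to strings chosen by the source.

### A. Prior work

Universal fixed-slope coding is due to Yang, Zhang and Berger [3]. Proposals for implementable universal coders include the lossy Lempel–Ziv scheme of Kontoyiannis [4], the annealing scheme of [1], the Viterbi scheme of Jalali, Montanari and Weissman [5], and recently neural polar codes [6]. To our knowledge, none has a guarantee polynomial in $1/\epsilon$ for general Markov sources.

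Such guarantees exist for neighboring problems. Context-tree weighting has lossless redundancy $O(\log n/n)$ on Markov sources [7]. Polar codes achieve the rate-distortion function of the binary symmetric source [8], and Goldin and Burshtein [9] showed that block length $O(\epsilon^{-5.77})$ suffices.

Earlier hardness results are of a different kind. Some concern a codebook, training set or distribution supplied as input: nearest-codeword search [10], quantizer design [11] and channel simulation [12]. Others concern pseudorandom sources, which are hard to compress even losslessly [13]. We know of no earlier superpolynomial lower bound, under any complexity assumption, that covers all codes for a fixed Markov source.

Our self-simulation follows the fixed-point tilings of Durand, Romashchenko and Shen [14], which build on work of Gács [15]. Hardness from one fixed translation-invariant rule appears in Gottesman and Irani [16]. The value of $R(D,\mathbf X)$ comes from a tight lower bound of Shannon type, as in Gray [17]. The new ingredients are the comparison of distant symbols through whiteness and the exact realization of whiteness as a Hamming rate-distortion problem.

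### B. Paper organization

Section II fixes notation and Section III states the main theorem. Section IV shows that whiteness forces computation. Section V builds a Markov source that tests whiteness, and Section VI converts it to a binary source and proves the main theorem. Section VII derives the lower bounds, and Section VIII lists open problems. Two longer proofs are in the appendices.

## II. Notation

Logarithms are natural, rates are in nats, and $d(x,y)$ is the Hamming distance between two words. A *code* consists of a prefix-free encoder and a decoder, which may share random bits. Its *size* is the number of gates, inputs included, of the smallest randomized Boolean circuit that computes $\hat X^n$ from $X^n$.

We use the fixed-slope criterion of [3], [1]. For $\alpha>0$ let

$$F(\alpha)=\min_{D\ge0}\,[R(D,\mathbf X)+\alpha D]=\lim_{n\to\infty}\frac1n\min_{P_{\hat X^n|X^n}}\big[I(X^n;\hat X^n)+\alpha\,\mathrm E\,d(X^n,\hat X^n)\big].$$

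The *gap* of a code with rate $R$ and distortion $D$ is $R+\alpha D-F(\alpha)$. If a code is within $\epsilon$, in both coordinates, of a point where the curve has slope $-\alpha$, its gap is at most $(1+\alpha)\epsilon$. Every code satisfies $I(X^n;\hat X^n)\le nR$.

A *total search problem* is a polynomial-time decidable relation $V(z,w)$ on binary strings such that every $z$ has a witness $w$. The length of $w$ is a fixed polynomial in $|z|$. Inverting a polynomial-time length-preserving permutation is an example.

## III. Near-optimal codes solve search problems

**Theorem 1.** *Let $V$ be a total search problem and let $0<\delta<1/2$. There are a stationary ergodic binary Markov source of finite order, a number $\alpha_0>0$, an integer $C$, and integers $k_1\ge2$, $k_{\ell+1}=k_\ell^2$, with the following property.*

*Let $\alpha\in[\alpha_0,2\alpha_0]$ and $k=k_\ell$. Suppose we have black-box access to a code of any length $n$ whose gap under Hamming distortion is at most $k^{-C}$. Then a randomized algorithm, using $k^C$ calls to the code and $\mathrm{poly}(n,k)$ further time, maps a uniform $x\in\{0,1\}^k$ to a pair $(z,w)$ such that*

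$$\mathrm P\big(V(z,w)\ \text{and}\ d(x,z)\le\delta k\big)\ge k^{-C}.$$

*The algorithm needs only $O(\log nk)$ digits of $\alpha$.*

The source does not depend on $k$. Only the accuracy of the code determines how large an instance gets solved. The proof is completed in Section VI.

**Remark 1.** Equations (6) and (B-2) give $F(\alpha)$ in closed form on $[\alpha_0,2\alpha_0]$. It is a linear function plus a nonconstant even analytic function, so it is not affine. Hence $D=F'(\alpha)$ sweeps a nondegenerate interval of distortions, on which $R(D,\mathbf X)=F(\alpha)-\alpha D$.

**Remark 2.** The binary source is periodic, but the hardness does not come from slow mixing. The same proof applies to the first-order chain of Section V with a $\{0,1\}$-valued distortion measure. In that chain, stretches separated by one symbol are independent.

## IV. Forcing computation via whiteness

A *signal system* consists of a finite alphabet $\mathcal U$, a set of *legal* pairs in $\mathcal U^2$, a finite set $\mathcal C$ of *channels* that includes a channel $0$, and a map

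$$v:\mathcal U\to\mathcal V=\{0,\pm\tfrac12,\pm1\}^{\mathcal C}.$$

We write $e_j$ for the unit vector of channel $j$. A *monomial* in a sequence $(U_i)$ is a product $\prod_{i\in S}v_{j_i}(U_i)$, where $S$ is a nonempty finite set of sites and one channel $j_i$ is chosen at each site. Its degree is $|S|$. A process is *white* if every monomial has mean zero.

**Theorem 2.** *For every total search problem $V$ there are a signal system, a constant $C_1$, and integers $k_1\ge2$, $k_{\ell+1}=k_\ell^2$, such that the following hold.*

*(a) There is a stationary white process all of whose consecutive pairs are legal. Some legal pair $(u,u')$ has $v(u)=0$.*

*(b) For each $k=k_\ell$ there are a length $2\le L\le k^{C_1}$, distinct sites $i_1,\dots,i_k\in[0,L)$, and a reading map, all computable in time $\mathrm{poly}(k)$. On a word $u_0^{L-1}$ the map either fails, or returns $(z,w)$ with $V(z,w)$ and $v(u_{i_j})=(-1)^{z_j}e_0$ for $1\le j\le k$.*

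*(c) Let $(U_i)$ be stationary. Suppose that $(U_0,U_1)$ is illegal with probability at most $k^{-C_1}$. Suppose also that every monomial of degree at most $C_1\log k$ with sites in $[0,L)$ has mean at most $k^{-C_1}$ in absolute value. Then the reading of $U_0^{L-1}$ succeeds with probability at least $1/(2L)$.*

The proof is in Appendix A. We explain its central device here.

Suppose two distant sites hold symbols $a$ and $b$ that should be equal. Let the first site emit a nonzero number $t$ in one channel, and $t\sigma$ in a channel named after $a$. Let the second emit $\sigma'$ in a channel named after $b$. Here $\sigma,\sigma'$ are signs. Then

$$t\,\big(1-\sigma\sigma'\mathbf 1\{a=b\}\big)$$

is a signed sum of monomials, so whiteness makes its mean zero. Now suppose that whenever $t<0$, the nearest-neighbor rule carries $(a,\sigma)$ to the second site and checks that it equals $(b,\sigma')$. The expression is then nonnegative, and $a=b$ is forced.

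Carrying values costs memory, so negative values of $t$ should be rare. On the other hand, the numbers $t$ must themselves be white. The next lemma shows that one negative value in $N$ is enough, so that $N$ simultaneous comparisons need only $O(\log N)$ bits of memory.

**Lemma 1.** *Let $\tau=1/(8N)$. There is a random vector $t\in\{\tau,1,-1\}^N$, with at most one coordinate equal to $-1$, such that $\mathrm E\prod_{j\in S}t_j=0$ for every nonempty $S$.*

*Proof.* By the separating hyperplane theorem, it suffices to show that every multilinear polynomial $f$ that is nonnegative on the allowed vectors has $f(0)\ge0$.

For $x\in\{\tau,1\}^N$, let $|x|$ be its number of ones. If $x_j=\tau$, linearity in coordinate $j$ gives

$$f(x)=\tfrac{1+\tau}2f(x^{j\to1})+\tfrac{1-\tau}2f(x^{j\to-1})\ge\tfrac12f(x^{j\to1}).$$

Hence $0\le f(x)\le2^{|x|}f(\tau,\dots,\tau)$. Put $\rho=\tau/(1-\tau)$, so that $(1+\rho)\tau-\rho=0$. Then

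$$f(0)=\sum_{x\in\{\tau,1\}^N}(1+\rho)^{N-|x|}(-\rho)^{|x|}f(x)\ge\big[2(1+\rho)^N-(1+3\rho)^N\big]f(\tau,\dots,\tau).$$

This is nonnegative because $(1+3\rho)^N\le e^{3/7}<2$. ∎

## V. A Markov source that tests whiteness

Fix the system of Theorem 2. Decreasing $\delta$ if necessary, assume it is rational. Let $\Omega_i=(s_i,o_i,r_i,q_i)$ be i.i.d., with independent components:

- the selector $s_i\in\mathcal C\cup\{\mathsf L,\mathsf R\}$ equals $0$ with probability $1-\delta/4$, and takes each other value with the same probability $p$;
- $o_i\in\{\pm1\}$ and $r_i\in\{0,1,2,3\}$ are uniform;
- $q_i$ is a uniformly random function $\mathcal U\to\{\pm1\}$.

The source is the first-order Markov chain $A_i=(\Omega_{i-1},\Omega_i)$, with alphabet $\mathcal A$.

A reconstruction letter is a tuple $y=(u,u',\sigma,\sigma',r')$, where $(u,u')$ is a legal pair, $\sigma,\sigma'$ are signs and $r'\in\{0,1,2,3\}$. Call this alphabet $\mathcal Y$, and define

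$$\zeta(A_i,y)=\begin{cases}\sigma\,q_{i-1}(u)&\text{if }s_i=\mathsf L,\\ \sigma'q_i(u')&\text{if }s_i=\mathsf R,\\ o_i&\text{if }s_i\in\mathcal C\text{ and }\big((r_i+r')\bmod4\big)<2+2v_{s_i}(u),\\ -o_i&\text{otherwise.}\end{cases}$$

When $s_i\in\mathcal C$, the average of $\zeta$ over either $r_i$ or $r'$ is $o_iv_{s_i}(u)$. By Theorem 2(a), $\zeta(a,\cdot)$ takes both signs for every $a$.

Fix $\theta\in[1-\delta/4,1)$ and put $\phi=1+\theta\zeta$. Let $\mathcal B=\{1\le i<n:s_i=\mathsf R,\ s_{i+1}=\mathsf L\}$. For any $Y^n$ jointly distributed with $A^n$, define the *excess*

$$\mathcal E=I(A^n;Y^n)-\mathrm E\sum_{i=1}^n\log\phi(A_i,Y_i)+(n-1)p^2\log(1+\theta^2).\tag{1}$$

**Theorem 3.** *(a) Always $\mathcal E\ge0$. Moreover, there is a law $Q$ on $\mathcal Y^n$ such that, for every source realization,*

$$\sum_{y^n}Q(y^n)\prod_{i=1}^n\phi(A_i,y_i)=(1+\theta^2)^{|\mathcal B|}.\tag{2}$$

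*(b) There is a constant $C_2$, independent of $\theta$, with the following property. Let $k=k_\ell$ and $\epsilon=k^{-C_2}$, and suppose that $n\ge1/\epsilon$ and $\mathcal E\le\epsilon n$. Let $u_i$ be the first component of $Y_i$. Let $J$ be independent and uniform on $\{1,\dots,n\}$, and take indices cyclically in $\{1,\dots,n\}$. Then, with probability at least $1/(4L)$, the reading of $u_J^{J+L-1}$ returns a pair $(z,w)$ such that $o_{J+i_j}\ne(-1)^{z_j}$ for at most $\delta k$ indices $j$.*

*Proof.* (a) Let $U$ be the process of Theorem 2(a). Let $Q$ be the law of the letters $(U_i,U_{i+1},\sigma_{i-1},\sigma_i,r_i')$, where all $\sigma_i$ and $r'_i$ are independent and uniform.

Average the product in (2) first over the $r_i'$ and the signs. The result is

$$(1+\theta^2)^{|\mathcal B|}\prod_{i:\,s_i\in\mathcal C}\big(1+\theta o_iv_{s_i}(U_i)\big).$$

By whiteness the last product has mean one. This proves (2).

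For an arbitrary $y^n$, put $m_i=\sigma_i'\sigma_{i+1}\mathbf 1\{u_i'=u_{i+1}\}$. Given the selectors, the mean of $\prod_i\phi(A_i,y_i)$ is $\prod_{i\in\mathcal B}(1+\theta^2m_i)$. Therefore

$$W(\omega_0^n|y^n)=P(\omega_0^n)\,\frac{\prod_i\phi(a_i,y_i)}{\prod_{i\in\mathcal B}(1+\theta^2m_i)}$$

is a channel. Since $\mathrm E|\mathcal B|=(n-1)p^2$, definition (1) becomes

$$\mathcal E=D\big(P_{\Omega|Y}\,\|\,W\,|\,P_Y\big)+\mathrm E\sum_{i\in\mathcal B}\log\frac{1+\theta^2}{1+\theta^2m_i}.\tag{3}$$

Both terms are nonnegative.

(b) Let $P$ be the true joint law, and let $P^*=P_Y\times W$. Under $W(\cdot|y^n)$ the selectors keep their i.i.d. law. Given the selectors, the $\Omega_i$ are independent, and the law of $\Omega_i$ involves no selector other than $s_i$ and $s_{i+1}$. The conditional mean of $o_i$ is $\theta v_{s_i}(u_i)$ if $s_i\in\mathcal C$, and zero otherwise.

In particular, windows of $\Omega$ separated by a site are independent under $W(\cdot|y^n)$. Split the non-wrapping windows of length $L$ into $L+1$ classes by their starting point modulo $L+1$. Divergence from a product measure is superadditive, so the divergences of the windows in each class sum to at most $\mathcal E$. By Pinsker's inequality, the laws of $(J,Y^n,\Omega_J^{J+L-1})$ under $P$ and $P^*$ are within total variation distance

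$$\sqrt{(L+1)\epsilon/2}+L/n\le\eta:=2L\sqrt\epsilon.\tag{4}$$

The process $U_i=u_{J+i}$ is stationary and has the same law under $P$ and $P^*$. We check the two hypotheses of Theorem 2(c).

The pair $(U_0,U_1)$ is legal if $J<n$ and $m_J=1$. By (3) and (4),

$$p^2P(J<n,\ m_J\ne1)=P^*(J\in\mathcal B,\ m_J\ne1)\le\eta+\epsilon/\log(1+\theta^2).$$

So this pair is illegal with probability $O(\eta)$.

For a monomial with $S\subseteq[0,L)$, consider $\prod_{i\in S}o_{J+i}\mathbf 1\{s_{J+i}=j_i\}$. Its mean under $P$ is zero. Its mean under $P^*$ is the mean of the monomial times $\prod_{i\in S}\theta P(s=j_i)$. Hence the monomial has mean at most $2\eta(\theta p)^{-|S|}$ in absolute value.

Since $|S|\le C_1\log k$ and $L\le k^{C_1}$, a large enough $C_2$ makes both hypotheses hold, and also gives $n\ge L$ and $\eta\le1/(8L)$. The reading then succeeds with probability at least $1/(2L)$.

Given a successful reading, each $o_{J+i_j}$ differs from $(-1)^{z_j}$ with $P^*$-probability $\frac12(1-\theta(1-\delta/4))\le\delta/4$. By Markov's inequality, the required event has $P^*$-probability at least $3/(8L)$. By (4), its true probability is at least $1/(4L)$. ∎

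## VI. Binary sources and Hamming distortion

The next lemma realizes the kernel $\phi$ by binary words. Part (i) says that each letter of $\mathcal Y$ can be imitated exactly. Part (ii) says that no binary word does better than a mixture of letters.

**Lemma 2.** *Let $\zeta:\mathcal A\times\mathcal Y\to\{\pm1\}$ take both signs for every $a$, and let $\theta_0<1$. There are a length $M$, a number $\alpha_0>0$, and rational distributions $\nu(\cdot|a)$ and $\mu(\cdot|y)$ on $\{0,1\}^M$ and $\lambda(\cdot|\hat b)$ on $\mathcal Y$, with the following property. For each $\alpha\in[\alpha_0,2\alpha_0]$ there are $\theta\in[\theta_0,1)$ and $\kappa>0$ such that, with $\phi=1+\theta\zeta$:*

*(i) $\sum_{\hat b}\mu(\hat b|y)e^{-\alpha d(b,\hat b)}=\kappa\,\phi(a,y)$ whenever $\nu(b|a)>0$;*

*(ii) $\sum_b\nu(b|a)e^{-\alpha d(b,\hat b)}\le\kappa\,\bar\phi(a,\hat b)$ for all $a$ and all $\hat b\in\{0,1\}^M$, where $\bar\phi(a,\hat b)=\sum_y\lambda(y|\hat b)\phi(a,y)$;*

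*(iii) the supports of the $\nu(\cdot|a)$ are disjoint, and their words all end in a marker that occurs nowhere else in any concatenation of them.*

The proof is in Appendix B.

*Proof of Theorem 1.* Apply Lemma 2 with $\theta_0=1-\delta/4$. Replace each $A_i$ by an independently drawn word $B_i\sim\nu(\cdot|A_i)$. Concatenate these words and shift by a uniform phase in $\{0,\dots,M-1\}$. This defines $\mathbf X$.

By (iii), the last $2M$ bits determine the phase, the last completed letter $A_i$, and the current partial word. This triple is an irreducible Markov chain. So $\mathbf X$ is stationary, ergodic and Markov of order $2M$.

*Converse.* Let $\hat X^{n'}$ be any reconstruction of $X^{n'}$, and put $n=\lfloor n'/M\rfloor-1\ge1$. Let $B^n$ be the first $n$ complete words, and let $\hat B^n$ be the reconstruction bits in the same places. The phase is a function of $X^{n'}$ and is independent of $B^n$. Hence $I(B^n;\hat B^n)\le I(X^{n'};\hat X^{n'})$.

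Draw the $Y_i$ conditionally independently, with probabilities $\lambda(y|\hat B_i)\phi(A_i,y)/\bar\phi(A_i,\hat B_i)$. Comparing with the reference law $\prod_i\lambda(\cdot|\hat B_i)$ gives

$$I(A^n;Y^n|\hat B^n)\le\mathrm E\sum_i\log\phi(A_i,Y_i)-\mathrm E\sum_i\log\bar\phi(A_i,\hat B_i).$$

The Gibbs variational inequality and (ii) give

$$I(B^n;\hat B^n|A^n)+\alpha\,\mathrm E\,d(B^n,\hat B^n)\ge-n\log\kappa-\mathrm E\sum_i\log\bar\phi(A_i,\hat B_i).$$

We also have $I(A^n;Y^n)\le I(A^n;\hat B^n)+I(A^n;Y^n|\hat B^n)$. Since $A^n$ is a function of $B^n$, we have $I(A^n;\hat B^n)+I(B^n;\hat B^n|A^n)=I(B^n;\hat B^n)$. Together these yield

$$0\le\mathcal E\le I(X^{n'};\hat X^{n'})+\alpha\,\mathrm E\,d(X^{n'},\hat X^{n'})-nMF^*,\tag{5}$$

where $F^*=-[\log\kappa+p^2\log(1+\theta^2)]/M$. Thus $F(\alpha)\ge F^*$.

*Achievability.* Draw $Y^n\sim Q$ and then $\hat B_i\sim\mu(\cdot|Y_i)$, and call the resulting law $\hat Q$. By (i) and (2),

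$$\sum_{\hat b^n}\hat Q(\hat b^n)e^{-\alpha d(B^n,\hat b^n)}=\kappa^n(1+\theta^2)^{|\mathcal B|}.$$

For the test channel proportional to $\hat Qe^{-\alpha d}$, the quantity $I+\alpha\,\mathrm E\,d$ is at most minus the expected logarithm of this sum, which is $nMF^*+O(1)$. The phase and the leftover bits cost $O(1)$ more. Therefore

$$F(\alpha)=-\frac1M\big[\log\kappa+p^2\log(1+\theta^2)\big].\tag{6}$$

*The algorithm.* Apply the given code independently to $k^C$ consecutive blocks. The result is a code of length $n'\ge k^C$ with gap at most $k^{-C}$. By (5) and (6), $\mathcal E\le n'k^{-C}+2MF(\alpha)$. For large $C$ the hypotheses of Theorem 3(b) hold.

Given $x$, choose $J$ uniformly and set $o_{J+i_j}=(-1)^{x_j}$ for $1\le j\le k$. Sample everything else that defines $X^{n'}$. As $x$ is uniform, the source has the correct law and is independent of $J$. Run the code, draw $Y^n$ as above, and output the reading of $u_J^{J+L-1}$.

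By Theorem 3(b), this succeeds with probability at least $1/(4L)$. Sampling with $O(\log n'k)$ digits of precision loses at most $1/(8L)$. Finally, $1/(8L)\ge k^{-C}$ for large $C$. ∎

For Remark 2, give $(A_i)$ the distortion $(1-\zeta)/2$ and take $e^\alpha=(1+\theta)/(1-\theta)$. Then $e^{-\alpha(1-\zeta)/2}=\phi/(1+\theta)$, and the argument applies without Lemma 2.

## VII. Application: limits of efficient lossy coding

Call a total search problem *exponentially hard* if there is $\gamma_0>0$ such that, for all large $k$, no circuit of size $2^{\gamma_0k}$ finds witnesses for more than a fraction $2^{-\gamma_0k}$ of $\{0,1\}^k$. Any exponentially hard one-way permutation gives such a problem.

**Corollary 1.** *Suppose an exponentially hard total search problem exists. Then there are a binary Markov source, an interval of slopes and $c>0$ such that, for all small $\epsilon$, every code with gap at most $\epsilon$ at one of these slopes has size at least $2^{\epsilon^{-c}}$. In particular, codes of length $n$ and size $\mathrm{poly}(n)$ have gap at least $(\log n)^{-O(1)}$.*

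*Proof.* Choose $\delta<1/2$ whose binary entropy, in bits, is at most $\gamma_0/2$, and apply Theorem 1. Let $k$ be the largest $k_\ell$ with $k^{-C}\ge\epsilon$. Then $k>\epsilon^{-1/(2C)}$.

Given a uniform instance $z^*$, draw $e\in\{0,1\}^k$ with i.i.d. Bernoulli$(\delta)$ entries, and run the algorithm on $x=z^*\oplus e$. The string $x$ is uniform and independent of $e$. Every string of weight at most $\delta k$ equals $e$ with probability at least $2^{-\gamma_0k/2}$. So we obtain $z=z^*$, with a witness, with probability at least $k^{-C}2^{-\gamma_0k/2}$. For large $k$ this exceeds $2^{-\gamma_0k}$.

A code of size $S$ has length at most $S$. Fixing the random bits therefore gives a circuit of size $\mathrm{poly}(S,k)$ that does at least as well. Hence $S\ge2^{\Omega(k)}$. ∎

For the next result, NE and BPE denote nondeterministic and bounded-error randomized time $2^{O(r)}$ on inputs of length $r$.

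**Corollary 2.** *Suppose $\mathrm{NE}\cap\mathrm{coNE}\not\subseteq\mathrm{BPE}$. Then there are a binary Markov source and an interval of slopes such that, at every rational slope in it, no randomized polynomial-time encoder and decoder have gap $O(n^{-c})$ for any $c>0$.*

*Proof.* Take a language in $\mathrm{NE}\cap\mathrm{coNE}$ but not in BPE. Let $V(z,w)$ say that $w$ lists a certificate of membership or non-membership for every string of length at most $\log_2|z|$. This is a total search problem. Apply Theorem 1, and suppose such an encoder and decoder exist.

For an input of length $r$, take the least $k_\ell\ge2^r$, which is $O(4^r)$. A block length polynomial in $k_\ell$ gives gap at most $k_\ell^{-C}$. With high probability, $O(k_\ell^C)$ runs of the algorithm produce a valid $w$. This decides the input in time $2^{O(r)}$, a contradiction. ∎

**Remark 3.** Corollary 1 is tight up to the value of $c$. The test channel of Section VI has $I+\alpha\,\mathrm E\,d\le nF(\alpha)+O(1)$ on blocks of $n$ bits. Li and El Gamal [18, Theorem 2] turn any test channel into a code with no larger distortion and expected length at most $I+\log(I+1)+O(1)$. So gap $O(\log n/n)$ is achievable, and tabulating such a code gives gap $\epsilon$ with size $2^{O(\epsilon^{-1}\log\epsilon^{-1})}$.

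**Remark 4.** The corollaries cover the annealing coder of [1] when it is run for polynomially many iterations. They remain valid for any efficiently computable choice of energy function, cooling schedule and lossless coder.

## VIII. Conclusions and future work

Lossless coding of a Markov source is efficient at every accuracy. Under either of two complexity assumptions, lossy coding is not, even for a known binary source with a closed-form rate-distortion function on the range in question. No universal lossy coder can then match the speed and redundancy that lossless coders attain on all Markov sources.

Our source has very large order and many forbidden transitions, and the results say nothing about the first-order binary symmetric Markov source. It would be useful to know which natural conditions, such as strictly positive transition probabilities, restore complexity polynomial in $1/\epsilon$. Two further questions are whether the exponent $c$ in Corollary 1 can be taken close to one, and whether ordinary one-way functions suffice for a superpolynomial bound.

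## Appendix A: Proof of Theorem 2

### 1. Tiles

We use the standard encoding of a computation by square tiles with colored sides (see [14]). Let $\mathsf M$ be a one-tape Turing machine whose input is a pair $(x,x')$ of words of equal length over $\{0,1,\#\}$, written on two tracks. There is a finite tile set $\mathcal T$, with color set $\Gamma\supset\{0,1,\#,\square\}$, that has the following property.

Color the south and north sides of a $\Delta\times\Delta$ square by $x$ and $x'$, padded with $\square$, where $|x|<\Delta$. Give the west side three special colors that mark the first row, the middle rows and the last row. Give the east side a fourth special color. Then:

- if the square can be tiled with matching colors, $\mathsf M$ accepts;
- if $\mathsf M$ accepts within $\Delta-3$ steps, the square can be tiled.

The first row guesses $x'$, each middle row performs one step or idles after acceptance, and the last row checks acceptance and exposes $x'$. A tile that merely copies a tape cell has equal east and west colors.

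### 2. Letters

For the moment let $\mathcal T$ be any tile set with these named colors, let $c$ be a positive integer, and let $k$ be a power of two. Put

$$\Delta=k^c,\quad N=\Delta^2,\quad h=\log_2(8N),\quad\tau=2^{-h},\quad P(k)=h+k+3.$$

The channels are $0$, $\star$, and two channels $\mathrm na$ and $\mathrm sa$ for each $a\in\Gamma$. A *$k$-letter* has these fields:

- a counter $j\in[0,N)$, which names the cell in row $\lfloor j/\Delta\rfloor$ and column $j\bmod\Delta$;
- a tile, whose north and south colors we call $a$ and $b$;
- a parent list $\pi\in\mathcal V^{P(k^2)}$;
- signs $\sigma,\sigma',g_0$, and numbers $g_1,\dots,g_h\in\{\pm\frac12,\pm1\}$;
- two records $\rho,\rho^-$, each either empty or a triple in $[0,N)\times\Gamma\times\{\pm1\}$;
- a pair $(z,w)$ with $|z|=k$ and $V(z,w)$.

Put $t=g_0g_1\cdots g_h$, so that $|t|\ge\tau$. Lists are indexed from zero and extended by zero vectors. The *list* of the letter consists of the $P(k)$ signals

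$$\pi_j,\quad g_0(e_\star+\sigma e_{\mathrm na}),\quad g_1e_0,\dots,g_he_0,\quad\sigma'e_{\mathrm sb},\quad(-1)^{z_1}e_0,\dots,(-1)^{z_k}e_0.$$

Entry $1$ is the *head*, entries $2,\dots,h+1$ are the *shares*, and entry $h+2$ is the *tail*. A letter $u$ has a binary encoding $\langle u\rangle$ of fixed length $B(k)$, made of a fixed-length encoding of its list followed by its fields.

Each letter must satisfy three conditions.

- **(L1)** In the first or last column, the tile has the prescribed west or east color.
- **(L2)** If $j<\Delta$, then $b$ is symbol $j$ of some word $x\#\langle\mathcal T,c,k^2\rangle\square\square\cdots$, where $x\in\{0,1\}^{B(k^2)}$ begins with the encoding of $\pi$.
- **(L3)** If $t<0$, then $\rho=(j,a,\sigma)$. If $\rho=(j-\Delta,a^*,\sigma^*)$ or $\rho^-=(j-\Delta+N,a^*,\sigma^*)$, then $(b,\sigma')=(a^*,\sigma^*)$.

A pair of $k$-letters, the first with counter $j$, is *legal* if all of the following hold:

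- the second counter is $j+1$ modulo $N$;
- the two tiles match horizontally, unless the first is in the last column;
- if $j<N-1$, the fields $\pi,\rho,\rho^-$ are unchanged;
- if $j=N-1$, the new $\rho^-$ equals the old $\rho$.

Let $\mathsf M$ be a machine that, given $x\#\langle\mathcal T,c,k\rangle$ and $x'\#\langle\mathcal T,c,k\rangle$ with $x,x'\in\{0,1\}^{B(k)}$, accepts exactly when $x,x'$ encode a legal pair of $k$-letters. Its input length and running time are at most $(|\langle\mathcal T\rangle|+c+k)^{c_1}$, where $c_1$ depends only on $V$.

Since $\mathcal T$ is merely an input to $\mathsf M$, we may now take $\mathcal T$ to be the tile set of $\mathsf M$ itself. Set $c=2c_1+1$, and choose a power of two $k_1$ so large that

$$k^c\ge(|\langle\mathcal T\rangle|+c+k^2)^{c_1}+3\qquad\text{for all }k\ge k_1.\tag{A-1}$$

Let $k_{m+1}=k_m^2$. A *level-$m$ letter* is a $k_m$-letter, and a subscript $m$ marks its parameters.

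The signal system is level $0$. Its letters are pairs $(j,u)$, where $u$ is a level-$1$ letter and $0\le j<N_0:=P(k_1)+1$. The signal of $(j,u)$ is entry $j$ of the list of $u$. The legal pairs are $((j,u),(j+1,u))$, and $((N_0-1,u),(0,u'))$ for legal $(u,u')$. Put $L_0=1$ and $L_{m+1}=L_mN_m$.

### 3. Valid intervals

A word is legal if its consecutive pairs are legal. A *block* of a legal level-$m$ word is a run of letters with counters $0,\dots,N_m-1$. A level-$0$ block *carries* its common second component. A block of higher level carries $u$ if the south colors of its first row begin with $\langle u\rangle$.

An interval of sites is *$0$-valid* if its letters form a legal word, and we say that it spells that word. It is *$(m+1)$-valid* if it is $m$-valid, its level-$m$ word consists of whole blocks, and these blocks carry a legal level-$(m+1)$ word. It then spells that word too. A level-$m$ letter thus occupies $L_m$ sites.

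Two facts follow by induction on $m$.

- **(F1)** In an $m$-valid interval, $m\ge1$, let a level-$m$ letter start at site $i$. For $0\le j<N_{m-1}$, the signal at site $i+jL_{m-1}$ is entry $j$ of its list. Indeed, by (L2) the field $\pi$ of a block is the list of the carried letter, and letter $j$ of the block has $\pi_j$ as its entry $0$.
- **(F2)** The union of two intersecting $m$-valid intervals is $m$-valid, with the same letters in the same places. Indeed, the counters determine the block boundaries, so the two intervals share a letter at each level.

The reading map at $k=k_\ell$ has $L=L_\ell$. It fails unless $[0,L)$ is $\ell$-valid, and otherwise returns the pair $(z,w)$ of the level-$\ell$ letter. By (F1) we may take $i_j=(h_\ell+2+j)L_{\ell-1}$. Since $\prod_{i<m}k_i\le k_m$, we have $L_m\le N_0k_m^{2c}$. This proves (b).

### 4. Proof of (c)

Fix $1\le m<\ell$. Write $\Delta,h,\tau$ for the parameters of level $m$, and $v(i)$ for $v(U_i)$. Define

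$$\Phi_i=\Big[v_\star(i)-\sum_{a\in\Gamma}v_{\mathrm na}(i)\,v_{\mathrm sa}\big(i+\Delta L_m+(h+1)L_{m-1}\big)\Big]\prod_{j=1}^hv_0(i+jL_{m-1}).$$

This is a signed sum of $\gamma=|\Gamma|+1$ monomials. They have degree at most $h+2$ and sites in $[i,i+L_{m+1})$.

*Claim.* Suppose $[i,i+L_{m+1})$ lies in an $m$-valid interval. Then $\Phi_i\ge0$. If moreover $i$ is the head of a level-$m$ letter whose north color differs from the south color of the letter $\Delta$ places later, then $\Phi_i\ge\tau$.

We first show that $\Phi_i=0$ unless $i$ is a head of level $m$. If $\Phi_i\ne0$, site $i$ has a signal in $\star$ or in some channel $\mathrm na$. By (F1), $i$ is then a head of some level $m'\le m$, or the first site of a level-$m$ letter. In the latter case $i+L_{m-1}$ is a head. If $m'<m$, then $L_{m'}$ divides $L_{m-1}$, and again $i+L_{m-1}$ is a head. Heads are silent in channel $0$, so in both cases the product vanishes.

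At a head of level $m$, (F1) gives $\Phi_i=t(1-\sigma\sigma'\mathbf 1\{a=b\})$. Here $t,\sigma,a$ belong to that letter, and $\sigma',b$ belong to the letter $\Delta$ places later. If $t<0$, then (L3) and the copying of records give $(a,\sigma)=(b,\sigma')$, so $\Phi_i=0$. If $t>0$, then $\Phi_i\ge\tau\mathbf 1\{a\ne b\}$. This proves the claim.

Put $\eta=k_\ell^{-C_1}$. Let $G_m(i)$ be the event that sites $i$ and $i+1$ lie in a common $m$-valid interval, and let $\epsilon_m$ be the probability that it fails. Then $\epsilon_0\le\eta$, and a union bound gives $\epsilon_1\le9L_1\epsilon_0$.

By (F2) and the claim, $\Phi_0\ge0$ outside an event of probability at most $L_{m+1}\epsilon_m$. Always $\Phi_0\ge-\gamma$, and by hypothesis $\mathrm E\,\Phi_0\le\gamma\eta$. Therefore

$$\mathrm P(\Phi_0\ge\tau)\le\gamma(\eta+L_{m+1}\epsilon_m)/\tau.\tag{A-2}$$

Suppose that $G_m(i)$ holds and $\Phi_i<\tau$ for all $|i|\le4L_{m+1}$. Consider the block of level-$m$ letters that contains site $0$, and the next block. By the claim, the first block is a correctly tiled square whose north side equals the south side of the second. By (L1) and (L2), $\mathsf M$ accepts these two sides. So the two blocks carry a legal pair, and $G_{m+1}(0)$ holds.

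A union bound, (A-2) and $1/\tau\le8L_{m+1}$ now give

$$\epsilon_{m+1}+\eta\le82\gamma L_{m+1}^3(\epsilon_m+\eta).$$

Hence $\epsilon_\ell\le2\eta\prod_{m=1}^\ell82\gamma L_m^3$. Since $\prod_{m\le\ell}k_m\le k_\ell^2$, this product is bounded by a fixed power of $k_\ell$. So $\epsilon_\ell\le1/2$ if $C_1$ is large enough.

With probability at least $1/2$, then, site $0$ lies in a level-$\ell$ letter, which has $L$ possible starting points. By stationarity, $[0,L)$ is $\ell$-valid with probability at least $1/(2L)$.

### 5. Proof of (a)

Every level $\ell\ge1$ has a legal pair. Take counters $\Delta+1$ and $\Delta+2$, a tile with equal east and west colors, a common $\pi$, all $g_i=1$, empty records, and any solved instance. At level $1$ this also gives a legal level-$0$ pair whose first letter has zero signal.

Given a legal level-$(m+1)$ word $u_1,\dots,u_r$ with $m\ge1$, we expand it into $r-1$ level-$m$ blocks. In block $i$, let $\pi$ be the list of $u_i$, and use a fixed tiling for the pair $(u_i,u_{i+1})$. It exists by (A-1). Fill in the other fields with fresh independent randomness, as follows.

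1. In each block, draw the $N$ values of $t$ from Lemma 1. Let $\rho$ record the letter with $t=-1$, if there is one. Copy $\rho$ into $\rho^-$ in the next block, and leave $\rho^-$ empty in the first block.
2. In each letter, set $|g_1|=\dots=|g_h|$ equal to $1/2$ if $t=\tau$, and to $1$ otherwise. Choose the signs of $g_0,\dots,g_h$ uniformly, subject to their product being the sign of $t$.
3. Choose all $\sigma$ uniformly. Let $\sigma'$ equal the $\sigma$ of the letter $\Delta$ places earlier, or a fresh uniform sign if there is no such letter.
4. Choose each $z$ uniformly, with its first witness $w$. This is where totality is used.

The resulting word is legal. A level-$1$ word expands to level $0$ deterministically. Start from a legal pair at level $\ell$ and expand down to level $0$, numbering the sites from zero.

Say that a site has *order* $m$ if it is a multiple of $L_{m-1}$ but not of $L_m$; site $0$ has infinite order. The signal at a site of order $m\le\ell$ is an entry, other than entry $0$, of the list of a level-$m$ letter.

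Consider a monomial that is not identically zero, and suppose the least order $m$ among its sites is below $\ell$. Condition on all levels above $m$. This fixes the factors of higher order and the level-$m$ tiles. The product of the factors of order $m$ has mean zero, by the first case below that applies.

- If it includes a bit of some $z$, use step 4.
- If it includes some but not all of the head and shares of one letter, use step 2.
- If it includes the head and all shares of a nonempty set $S$ of letters, it equals $\prod_{j\in S}t_j$ times a function of the signs $\sigma,\sigma'$. Use Lemma 1 and the independence of the blocks.
- Otherwise it includes only tails, and the signs $\sigma'$ are independent and uniform.

As $\ell\to\infty$, the length of the word tends to infinity and the fraction of sites of order at least $\ell$ tends to zero. Recenter at a uniformly chosen site and take a subsequential weak limit. The limit is stationary, legal and white. ∎

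## Appendix B: Proof of Lemma 2

We write bits as signs. Let $K=|\mathcal Y|$ and $\xi=(1+\zeta)/2$. Given $a$, call $y$ *on* if $\xi(a,y)=1$, and *off* otherwise.

Choose an integer $T\ge4K^3$ so large that

$$\eta:=\frac{\cosh2\beta-1}{T}\le\frac1{8K^22^K}\qquad\text{for }1\le\beta\le2.$$

From a Hadamard matrix of large enough order $H$, choose disjoint sets of rows: $S_y$ of size $T$ for each $y$, and $S'_a$ of size $T^2$ for each $a$. Put $\alpha_0=2/H$ and $\beta=\alpha H/2\in[1,2]$.

A random *frame* for $a$ is formed as follows. For each $y$ independently, draw a word uniformly from $\pm S_y$ if $y$ is on, and from $\pm S_a'$ if $y$ is off. Write each of these $K$ words twice, and put the $2K$ copies in uniformly random order. For two strings of length $2KH$,

$$e^{-\alpha d(x,\hat x)}=e^{-\alpha KH}E(x,\hat x),\qquad E(x,\hat x):=\exp\big(\beta\langle x,\hat x\rangle/H\big).$$

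### 1. Imitating a letter

Let $\hat x$ consist of $2K$ copies of a uniform element of $\pm S_y$. Fix any frame $x$ for $a$. By orthogonality $E(x,\hat x)=1$, unless $y$ is on and the chosen row is the one that $x$ uses for $y$. When $y$ is on this has probability $1/T$, and it gives $e^{\pm2\beta}$ with a uniform sign. So the mean of $E(x,\hat x)$ over $\hat x$ is exactly $1+\eta\,\xi(a,y)$.

### 2. Dominating an arbitrary string

We show that for each $\hat x=(\hat x_1,\dots,\hat x_{2K})$ there is a distribution $\lambda$ on $\mathcal Y$ such that, for all $a$, the mean over frames satisfies

$$\mathrm E_x\,E(x,\hat x)\le1+\eta\sum_y\lambda_y\,\xi(a,y).\tag{B-1}$$

Put

$$c_s(\chi)=\frac{\langle\chi,\hat x_s\rangle}H,\qquad b_{s,y}=\sum_{\chi\in S_y}c_s(\chi)^2,\qquad b_{s,0}=1-\sum_yb_{s,y}.$$

By Parseval's identity, $\sum_{\chi\in S_a'}c_s(\chi)^2\le b_{s,0}$. Let $b_y$ and $b_0$ be the averages over $s$, and take $\lambda_y=b_y+b_0/K$.

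Given the order, the mean of $E(x,\hat x)$ is a product with one factor for each $y$. Suppose $y$ is on and occupies places $s,s'$. Put $m_y=(b_{s,y}+b_{s',y})/2$, so that $m_y\le\min(1,Kb_y)$. The factor of $y$ is

$$1+\frac1T\sum_{\chi\in S_y}\Big[\cosh\big(\beta(c_s(\chi)+c_{s'}(\chi))\big)-1\Big]\le1+\frac{\cosh(2\beta\sqrt{m_y})-1}T\le1+\eta f_y,$$

where $f_y=m_y-\frac14m_y(1-m_y)$. Both steps use the fact that $\cosh\sqrt r-1$ is a power series in $r$ with nonnegative coefficients. The second also uses $2\beta^2\le\frac34(\cosh2\beta-1)$, valid for $\beta\ge1$.

Over the random order, $m_y$ is the mean of two samples drawn without replacement from numbers in $[0,1]$ with mean $b_y$. Its variance is at most $\frac12b_y(1-b_y)$. Hence $\mathrm Ef_y\le b_y-\frac18b_y(1-b_y)$. Expanding the product and using $f_y\le\min(1,Kb_y)$,

$$\mathrm E\prod_{y\text{ on}}(1+\eta f_y)\le1+\eta\sum_{y\text{ on}}\mathrm Ef_y+2^KK^2\eta^2\sum_{y\text{ on}}b_y(1-b_y)\le1+\eta\sum_{y\text{ on}}b_y.$$

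In the same way, the factor of each off letter is at most $1+\eta Kb_0/T$. For every order, the product of these factors is at most $1+2\eta K^2b_0/T$. Altogether,

$$\mathrm E_x\,E(x,\hat x)\le1+\eta\sum_{y\text{ on}}b_y+4\eta K^2b_0/T.$$

Since $T\ge4K^3$ and some $y$ is on, (B-1) follows.

### 3. Amplification and marker

Let $\nu(\cdot|a)$ concatenate $G$ independent frames, of total length $M'=2KHG$. Let $\mu(\cdot|y)$ concatenate $G$ independent imitations of $y$. Define

$$\Lambda=\Big(1+\frac{\cosh(\alpha H)-1}T\Big)^G,\qquad\theta=\frac{\Lambda-1}{\Lambda+1},\qquad\kappa=e^{-\alpha M'/2}\,\frac{\Lambda+1}2.\tag{B-2}$$

Choose $G$ so that $\theta\ge\theta_0$ at $\alpha=\alpha_0$, and hence on the whole interval. Since $(1+\eta\xi)^G=\frac{\Lambda+1}2(1+\theta\zeta)$, part (i) holds.

For (ii), let $\lambda^{(1)},\dots,\lambda^{(G)}$ be the distributions that (B-1) assigns to the $G$ pieces of $\hat b$, and let $\lambda(\cdot|\hat b)$ be their average. The arithmetic–geometric mean inequality and convexity give

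$$\prod_{g=1}^G\Big(1+\eta\sum_y\lambda^{(g)}_y\xi(a,y)\Big)\le\Big(1+\eta\sum_y\lambda(y|\hat b)\xi(a,y)\Big)^G\le\sum_y\lambda(y|\hat b)\big(1+\eta\xi(a,y)\big)^G.$$

Finally, return to bits and append the marker $0\,1^{M'+1}0$ to every word of $\nu$ and $\mu$, so that $M=2M'+3$. This multiplies the left side of (i) by one, and that of (ii) by at most one. A run of $M'+1$ ones occurs only in a marker. Every frame contains a word from $\pm S_a'$, which identifies $a$. This proves (iii). ∎
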